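# Envy-free dynamic pricing by averaging VCG prices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bérczi, Codazzi, Golak and Grigoriev proved that every unit-demand market has welfare-maximizing dynamic prices that are ex-post envy-free, and others that are ex-ante envy-free. Both can be computed in polynomial time, and both work for every arrival order and all tie-breaking by the agents. We give a short, self-contained proof of the two statements from one formula. In each round the seller averages the VCG prices of the remaining agents, and posts a geometrically weighted mean of the averages computed so far and a constant. A low constant gives one theorem and a high constant gives the other. The only combinatorial fact needed is that a bipartite multigraph of maximum degree two splits into two matchings.

## 1. The theorem

A *unit-demand market* consists of a set $A$ of $n\ge1$ agents, a set $I$ of $m$ items, and values $v_a(i)\ge0$ known to the seller. An *option* is an item or the empty choice $\varnothing$. The empty choice is always available and has value and price $0$. The utility of agent $a$ for option $x$ at prices $p$ is
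$$u_a(x;p)=v_a(x)-p(x).$$

The sale has $n$ rounds. Let $A_t$ and $I_t$ be the agents and items remaining at the start of round $t$. The seller posts nonnegative prices $p_t$ on $I_t$ without knowing who comes next. An arbitrary agent $a_t\in A_t$ then arrives, takes an arbitrary utility-maximizing option $x_t\in I_t\cup\{\varnothing\}$, and leaves. The scheme is *optimal* if the final allocation is always a matching of maximum total value.

Agent $a_t$ *does not envy round $s$* if
$$u_{a_t}(x_t;p_t)\ \ge\ u_{a_t}(i;p_s)\qquad\text{for every } i\in I_s .$$
As in definitions (F2) and (F3) of [1], a scheme is *ex-post envy-free* if this always holds for $s\ge t$, and *ex-ante envy-free* if it always holds for $s\le t$. The ex-ante condition includes items that were sold before the agent arrived.

**Theorem 1** ([1, Sections 3.2 and 3.3]). *Every unit-demand market has*

1. *an optimal ex-post envy-free scheme in which no price ever decreases, and*
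2. *an optimal ex-ante envy-free scheme in which no price ever increases.*

*In both cases the prices can be computed in polynomial time.*

The proofs in [1] attach the two names to the opposite price directions. We follow the definitions. Since we prove both parts, either convention is covered.

### Previous proofs

Cohen-Addad, Eden, Feldman and Fiat [2] proved that optimal dynamic prices exist in unit-demand markets, with no envy condition across rounds. Bérczi, Bérczi-Kovács and Szögi [3] gave a simpler proof of that result using strictly complementary dual solutions. In these schemes a price may move both up and down.

Theorem 1 is the main result of Bérczi, Codazzi, Golak and Grigoriev [1], and theirs is the only proof I know. It starts from Egerváry's duality theorem and two lemmas of [3]. One lemma provides a strictly complementary dual solution, and the other removes superfluous items. The proof then maintains an optimal matching, a digraph of tight edges, a topological order of its strong components, and a reachability set. The two price directions need separate constructions and case analyses, with twelve claims in all.

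This description refers to the arXiv text of [1]. I have not seen the full text of the journal version. Its abstract lists an additional, mixed notion of envy-freeness, about which I make no claim.

### What is new

The contribution is a closed formula for the prices, equation (2) below, and the short proof it allows. One argument handles both price directions. It uses no duality, auxiliary digraph or removal of items, and the algorithm maintains no matching. No result of [1–3] is assumed, so the theorem of [2] is reproved along the way. The only outside result used is that maximum-weight bipartite matching is solvable in strongly polynomial time [4], and it is needed only for the running time.

Several ingredients are familiar:

- The vectors $q^b$ below are the Vickrey–Clarke–Groves (VCG) prices. Their connection with Walrasian prices is classical [5, 6].
- The exchange inequality in Lemma 2 is in the spirit of Shapley [7].
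- The existence of some price vector with the qualitative property in Lemma 2 is known [3]. Averaging is the usual way to make several inequalities strict at once.
- Geometric weights are a standard form of lexicographic perturbation. Geometrically shrinking offsets also appear in [1].

Sections 2 and 3 contain the whole proof. Section 4 gives optional variants.

## 2. The average VCG price

Fix a nonempty set $B$ of agents and a set $J$ of items. Write $W(B,J)$ for the maximum weight of a matching between them, where the edge $ai$ has weight $v_a(i)$. A matching gives the option $\varnothing$ to each agent it does not cover, and we put $J-\varnothing=J$.

For $a\in B$ and $y\in J\cup\{\varnothing\}$, the *loss* from giving $y$ to $a$ is
$$\ell(a,y)=W(B,J)-v_a(y)-W(B-a,\,J-y)\ \ge\ 0 .$$
It is zero exactly when some optimal matching of $(B,J)$ gives $y$ to $a$.

The VCG price of $x$ for agent $b$ is the harm she does to the others by taking $x$. We average it over the agents:
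$$q^b(x)=W(B-b,\,J)-W(B-b,\,J-x),\qquad q=\frac1{|B|}\sum_{b\in B}q^b. \tag{1}$$
Clearly $q(\varnothing)=0$. If all values are at most $V$, then $0\le q\le V$, because deleting an item removes at most one edge from a matching.

**Lemma 2.** *If $\ell(a,x)=0$, then for every $y\in J\cup\{\varnothing\}$,*
$$u_a(x;q)-u_a(y;q)\ \ge\ \frac{\ell(a,y)}{|B|}\ \ge\ 0 .$$

*Proof.* The left side is the average over $b\in B$ of
$$\Delta_b=\bigl[v_a(x)+W(B-b,J-x)\bigr]-\bigl[v_a(y)+W(B-b,J-y)\bigr].$$
Since $\ell(a,x)=0$, we have $\Delta_a=\ell(a,y)$. It remains to show that $\Delta_b\ge0$ for $b\ne a$.

Form a bipartite multigraph from an optimal matching of $(B-a,J-x)$, an optimal matching of $(B-b,J-y)$, and the edges $ay$ and $bx$. Omit either of the last two edges if its option is $\varnothing$. The first matching misses $a$ and $x$, and the second misses $b$ and $y$, so every degree is at most two. The components are therefore paths and even cycles. Colouring their edges alternately splits the multigraph into two matchings.

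One of these two matchings gives $x$ to $b$. This is clear if $x$ is an item, and if $x=\varnothing$ it holds because $b$ has degree at most one. That matching weighs at most $v_b(x)+W(B-b,J-x)$, and the other weighs at most $W(B,J)$. Comparing total weights and cancelling $v_b(x)$ gives
$$W(B-a,J-x)+W(B-b,J-y)+v_a(y)\ \le\ W(B-b,J-x)+W(B,J).$$
Substituting $W(B,J)=v_a(x)+W(B-a,J-x)$ yields $\Delta_b\ge0$. ∎

## 3. Proof of Theorem 1

Let $V>0$ be an upper bound on the values. Choose $\gamma\in(0,V]$ so that every non-optimal matching of $(A,I)$ weighs at most $W(A,I)-\gamma$. This is possible because there are finitely many matchings. Put
$$\varepsilon=\frac{\gamma}{5nV}\le\frac15,\qquad \alpha_r=(1-\varepsilon)\varepsilon^{r-1}.$$
Let $q_r$ and $\ell_r$ be the average VCG price and the loss in the market $(A_r,I_r)$. Let $c$ be the vector that prices every item at $0$ for part 1, and at $2V$ for part 2. In round $t$, post
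$$\boxed{\;p_t(i)=\sum_{r=1}^{t}\alpha_r\,q_r(i)+\varepsilon^t c(i)\qquad(i\in I_t).\;}\tag{2}$$

These prices are nonnegative and do not depend on who arrives next. The weights in (2) sum to $1$. Hence, for every agent $a$ and every option $z$ available in round $t$,
$$u_a(z;p_t)=\sum_{r=1}^{t}\alpha_r\,u_a(z;q_r)+\varepsilon^t\,u_a(z;c),\qquad -2V\le u_a(z;c)\le V. \tag{3}$$

**Monotonicity.** For $t\ge2$ we have $p_t-p_{t-1}=\alpha_t(q_t-c)$ on $I_t$. This is nonnegative when $c=0$ and nonpositive when $c=2V$.

**Optimality.** We show by induction that the choices made so far agree with some optimal matching of $(A,I)$. Suppose that the choices before round $t$ agree with the optimal matching $M$. Let $a=a_t$, and let $x$ be her option in $M$. For every $r\le t$, the restriction of $M$ to $A_r$ is an optimal matching of $(A_r,I_r)$, since otherwise $M$ could be improved. Thus $\ell_r(a,x)=0$ for all $r\le t$.

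Let $y$ be an available option with $\ell_t(a,y)>0$. The best matching that agrees with the earlier choices and gives $y$ to $a$ weighs $W(A,I)-\ell_t(a,y)$, so $\ell_t(a,y)\ge\gamma$. By Lemma 2, agent $a$ weakly prefers $x$ to $y$ at each of $q_1,\dots,q_{t-1}$, and prefers it by at least $\gamma/n$ at $q_t$. So (3) gives
$$u_a(x;p_t)-u_a(y;p_t)\ \ge\ \alpha_t\frac{\gamma}{n}-3V\varepsilon^t\ =\ \varepsilon^{t-1}\frac{\gamma}{n}\Bigl(1-\varepsilon-\frac35\Bigr)\ >\ 0 .$$
She therefore does not take $y$. Hence $\ell_t(a,x_t)=0$, and the choices through round $t$ again agree with an optimal matching.

**Ex-post envy-freeness for $c=0$.** Let $a=a_t$, $s\ge t$ and $i\in I_s$. Item $i$ was available in round $t$, and its price has not decreased since. So
$$u_a(x_t;p_t)\ge u_a(i;p_t)\ge u_a(i;p_s).$$

**Ex-ante envy-freeness for $c=2V$.** The case $s=t$ holds by the agent's choice. Let $a=a_t$, $s<t$ and $i\in I_s$. The final allocation is optimal, so $\ell_r(a,x_t)=0$ for all $r\le t$. Lemma 2, applied with $y=i$ and with $y=\varnothing$, gives
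$$u_a(x_t;q_r)\ge u_a(i;q_r)\quad(r\le s),\qquad u_a(x_t;q_r)\ge0\quad(s<r\le t).$$
Also $u_a(i;c)\le -V$. So (3) gives
$$u_a(x_t;p_t)-u_a(i;p_s)\ \ge\ -2V\varepsilon^t+V\varepsilon^s\ >\ 0 .$$

**Running time.** Scale rational values to integers. Take $\gamma=1$, and let $V$ be the maximum of $1$ and the largest value. By (1), each round needs at most $n(m+1)$ maximum-weight matching computations. All prices lie in $[0,2V]$ and have denominators dividing $n!\,(5nV)^n$, so they have polynomial bit length. ∎

## 4. Variants

The proof above does not use this section.

**Real values and strongly polynomial time.** The seller need not know $\gamma$. In round $t$, let $\gamma_t$ be the minimum of $V$ and all positive losses $\ell_t(a,y)$, and put $\varepsilon_t=\gamma_t/(5nV)$. In (2), replace $\varepsilon^t$ by $\lambda_t=\varepsilon_1\cdots\varepsilon_t$ and $\alpha_r$ by $\lambda_{r-1}-\lambda_r$, where $\lambda_0=1$. The two strict inequalities of Section 3 become
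$$\lambda_{t-1}\frac{\gamma_t}{n}\Bigl(1-\varepsilon_t-\frac35\Bigr)>0\qquad\text{and}\qquad V\lambda_s-2V\lambda_t>0\quad(s<t).$$
Both hold because every $\varepsilon_r\le1/5$, and the rest of the proof is unchanged. For arbitrary real values, the number of arithmetic operations is then polynomial in $n$ and $m$.

**Choosing the direction by item or by round.** The optimality argument in round $t$ uses only $0\le c\le 2V$. The seller may therefore fix $c(i)\in\{0,2V\}$ separately for each item. The scheme stays optimal, and each price is monotone in its own prescribed direction.

Alternatively, the seller may choose a constant $c_t\in\{0,2V\}$ afresh in each round, again without losing optimality. If $c_t=0$, then all later prices are at least $p_t$, so $a_t$ envies no later round. If $c_s=2V$, then the ex-ante argument shows that no later agent envies round $s$.

**Prices without memory.** The scheme (2), like the algorithm of [1], carries information from one round to the next. Theorem 1 also holds if, once the constants are fixed, $p_t$ may depend only on the remaining sets $(A_t,I_t)$.

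Let $P_t$ be the set of all $w\in[0,V]^{I_t}$ such that $u_a(x;w)\ge u_a(y;w)$ for all $a\in A_t$ and all available options $x,y$ with $\ell_t(a,x)=0$. By Lemma 2, $q_t\in P_t$. The polytope $P_t$ is defined by bounds on coordinates and on their differences, so it is closed under coordinatewise maximum and minimum. It therefore has a greatest and a least element, both computable by linear programming. Let $w_t$ be the greatest if $c=0$ and the least if $c=2V$. Noting that $t=n+1-|A_t|$, post
$$p_t=(1-\varepsilon^{t-1})\,w_t+\alpha_tq_t+\varepsilon^tc .$$

Optimality follows as before, with $w_t$ in place of $q_1,\dots,q_{t-1}$. Consequently $\ell_{t+1}(a,x)=0$ implies $\ell_t(a,x)=0$, so every vector of $P_t$ restricts to a vector of $P_{t+1}$.

For $c=0$ we get $q_t\le w_t\le w_{t+1}$ on $I_{t+1}$. Hence $p_t\le(1-\varepsilon^t)w_t\le p_{t+1}$, and ex-post envy-freeness follows as before.

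For $c=2V$ we get $q_t\ge w_t$ on $I_t$ and $w_t\ge w_{t+1}$ on $I_{t+1}$. Hence $p_t\ge(1-\varepsilon^t)w_t+\varepsilon^tc$ on $I_t$, and the right side is at least $p_{t+1}$ on $I_{t+1}$. Finally, let $a=a_t$, $s<t$ and $i\in I_s$. Then
$$u_a(x_t;w_t)\ge u_a(x_t;w_s)\ge\max\{0,u_a(i;w_s)\}\qquad\text{and}\qquad u_a(x_t;q_t)\ge0 .$$
Therefore
$$u_a(x_t;p_t)\ \ge\ (1-\varepsilon^s)\,u_a(i;w_s)-2V\varepsilon^t\ \ge\ (1-\varepsilon^s)\,u_a(i;w_s)-V\varepsilon^s\ \ge\ u_a(i;p_s),$$
which is ex-ante envy-freeness.
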